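\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof that plane graphs of maximum degree $\Delta\ge 8$\\ are edge-face $(\Delta+1)$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Sereni and Stehl\'ik proved that every plane graph of maximum degree $8$ has an edge-face $9$-colouring. We give a self-contained proof of about two pages, with one recolouring argument and one discharging rule. It gives the bound $\Delta+1$ for all $\Delta\ge8$ at once, so it also proves the earlier theorems of Borodin ($\Delta\ge10$) and of Sereni and Stehl\'ik ($\Delta=9$).
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The \emph{elements} of a plane graph are its edges and faces. Two distinct elements \emph{conflict} if they are two edges with a common end, an edge and a face incident with it, or two faces incident with a common edge. An \emph{edge-face $k$-colouring} assigns one of $k$ colours to each element so that conflicting elements receive different colours.

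\begin{theorem}
Let $\Delta\ge 8$. Every plane graph of maximum degree at most $\Delta$ has an edge-face $(\Delta+1)$-colouring.
\end{theorem}

The star $K_{1,\Delta}$ shows that the bound is tight.

\paragraph{Previous results.}
Mel'nikov conjectured that $\Delta+3$ colours suffice for every $\Delta$. This was proved by Waller~\cite{Wa} and by Sanders and Zhao~\cite{SZ97}. The bound $\Delta+2$ was obtained for $\Delta\ge7$ in~\cite{SZ01} and for $\Delta=6$ in~\cite{CRW}. The theorem above is due to Borodin~\cite{Bo} for $\Delta\ge10$, to Sereni and Stehl\'ik~\cite{SS} for $\Delta=9$, and to Kang, Sereni and Stehl\'ik~\cite{KSS} for $\Delta=8$. Wang, Hu, Wang and Lih~\cite{WHWL} later added the case $\Delta=7$, which we do not treat.

To our knowledge, the original twenty-page proof~\cite{KSS} for $\Delta=8$ has not been simplified before. It uses 21 listed reducible configurations, two further lemmas for long faces, 13 discharging rules and subrules, and a long case analysis around the vertices of degree $7$ and $8$.

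\paragraph{What is new.}
Our contribution is the proof. It uses only Euler's formula and elementary facts about plane graphs, and it has no case analysis of the faces around a vertex.

The main idea is to minimise twice. Inside a smallest counterexample we take a minimal set of elements that cannot be coloured. A face in this set conflicts with at least nine other members of the set. We pay it $1/9$ for each such conflict, which settles its account whatever its length. A face outside the set has only edges of large degree sum, and these can pay it $1/4$ each. This leaves only triangles, for which recolouring a single edge gives all the information needed.

Several ingredients are borrowed. Minimal uncolourable sets are Dirac's critical graphs, and our charges are a form of Lebesgue's Euler contributions~\cite{Le}. Lemmas~\ref{edge} and~\ref{triangle} adapt the edge-deletion and triangle-recolouring arguments of~\cite[Section~5]{KSS}, where faces of length at most four are coloured last. Both lemmas are proved in full here.

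\section{A minimal uncolourable set}

Fix $\Delta\ge8$. To \emph{colour} a set of elements means to assign them colours from $\{1,\dots,\Delta+1\}$ so that conflicting elements differ. Suppose that the theorem is false. Let $G=(V,E,F)$ be a counterexample with $|V|+|E|$ minimum, and write $d(v)$ for the degree of $v$ in $G$.

The graph $G$ is connected. Otherwise a closed curve inside some face $f$ splits $G$ into two smaller plane graphs. We colour both, and permute the colours of one so that they agree on $f$.

Also, $G$ has no vertex of degree $1$. Deleting such a vertex and its edge changes no conflict between the other elements, and the edge can be coloured last, since it conflicts with at most $\Delta-1$ edges and one face. Finally, $G$ is not a single vertex or a cycle, as five colours suffice for these.

Thus all degrees are at least $2$, and every face is bounded by a closed walk of length at least $3$ that visits a vertex of degree at least $3$. A \emph{triangle} is a face of length $3$. Every edge has two \emph{sides}. A cut-edge has the same face on both sides and occurs twice in the boundary walk of that face.

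Choose an inclusion-minimal set $X\subseteq E\cup F$ that cannot be coloured. Call its members \emph{active} and all other elements \emph{inactive}. For $x\in X$, let $N(x)$ be the set of active elements that conflict with $x$. The set $X\setminus\{x\}$ has a colouring, and this colouring does not extend to $x$. Hence
\begin{equation}\label{crit}
|N(x)|\ge\Delta+1\ge9\qquad\text{for every active element }x.
\end{equation}
In particular, triangles are inactive, since they conflict with at most six elements.

For an edge $e$, let $s(e)\in\{0,1,2\}$ be the number of sides of $e$ on which the face is active. Counting the elements of $N(uv)$ gives
\begin{equation}\label{sum}
d(u)+d(v)\ \ge\ |N(uv)|+2-s(uv)\ \ge\ \Delta+3-s(uv)\qquad\text{for every active edge }uv.
\end{equation}

\begin{lemma}\label{edge}
Every edge incident with an inactive face is active.
\end{lemma}

\begin{proof}
Suppose that $e$ is inactive and $s(e)\le1$. By the minimality of $G$, we can colour all elements of $G-e$. Give each active edge its colour in $G-e$, and give each active face the colour of the face of $G-e$ that contains it. Since $s(e)\le1$, deleting $e$ does not merge two active faces, and any two conflicting active faces share an edge other than $e$. So every conflict within $X$ is also a conflict in $G-e$. We have therefore coloured $X$, a contradiction.
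\end{proof}

\begin{lemma}\label{triangle}
Let $uvw$ be a triangle with $s(uw)=0$, and suppose that $s(vw)=0$ or $d(v)=2$. Then $|N(uv)|\ge\Delta+2$.
\end{lemma}

\begin{proof}
The three edges of the triangle are active by Lemma~\ref{edge}. Suppose that $|N(uv)|\le\Delta+1$, and colour $X\setminus\{uv\}$. This colouring does not extend to $uv$, so every colour appears exactly once on $N(uv)$. Since $d(w)\le\Delta$, some colour $\alpha$ appears on no edge at $w$. Let $y$ be the element of $N(uv)$ coloured $\alpha$.

Every coloured element that conflicts with $uw$ or $vw$ is an edge at $w$ or belongs to $N(uv)$. This is clear for edges. For faces, the hypotheses allow only an active face on $vw$ when $d(v)=2$, and such a face is also incident with $uv$. Hence $y$ is the only element coloured $\alpha$ that can conflict with $uw$ or $vw$.

But $y$ does not conflict with both. If it conflicts with $uw$, then it is an edge at $u$ other than $uv$ and $uw$, so it has no end in common with $vw$. We may therefore recolour one of $uw$ and $vw$ with $\alpha$. The old colour of that edge now appears nowhere on $N(uv)$, and we give it to $uv$. This colours $X$, a contradiction.
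\end{proof}

\section{Discharging}

Give each edge $e=uv$ of $G$ the charge
\[
a(e)=1-\frac1{d(u)}-\frac1{d(v)} .
\]
By Euler's formula, the total charge is $|E|-|V|=|F|-2$. The edges pass all their charge to the faces as follows.

\begin{quote}
\textbf{Rule.} If $s(e)=1$, then $e$ sends $\frac19$ to its active face and $a(e)-\frac19$ to its inactive face. Otherwise $e$ sends $\frac12a(e)$ to the face on each side.
\end{quote}

We show that every face receives at least $1$. The total charge is then at least $|F|$, and this contradiction proves the theorem.

We first record what \eqref{sum} says about the charge of an \emph{active} edge $e=uv$ with $d(u)\le d(v)$.
\begin{itemize}
\item[(A)] If $d(u)\ge3$, then $a(e)\ge\frac12$, because either $d(u)=3$ and $d(v)\ge6$, or both degrees are at least $4$.
\item[(B)] If $d(u)=2$, then $s(e)\ne0$, because $d(v)\le\Delta$. If $s(e)=1$, then $d(v)\ge8$ and $a(e)\ge\frac38$. If $s(e)=2$, then $d(v)\ge7$ and $a(e)\ge\frac5{14}$.
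\end{itemize}

\subsection*{Active faces}

Let $f$ be an active face with boundary walk $e_1,\dots,e_m$. For an edge $e$ of this walk, let $j(e)$ be the number of its ends that have degree at least $3$, and put
\[
c(e)=\begin{cases}
1 & \text{if } s(e)=1,\\
j(e)/2 & \text{if } s(e)=2 \text{ and $e$ is inactive},\\
1+j(e)/2 & \text{if } s(e)=2 \text{ and $e$ is active}.
\end{cases}
\]
We claim that $\sum_i c(e_i)\ge|N(f)|$. The terms $1$ count every edge in $N(f)$. To count the faces in $N(f)$, cut the walk into segments at each visit to a vertex of degree at least $3$; there is at least one such visit. Along a segment, the face on the other side does not change, and the values $j(e)/2$ add up to $1$. Each face in $N(f)$ lies on the other side of some segment, and all edges of that segment have $s(e)=2$. This proves the claim.

Each occurrence of an edge $e$ in the walk sends at least $c(e)/9$ to $f$. For $s(e)=1$ this is the rule. For $s(e)=2$ we need $a(e)\ge\frac29c(e)$, and there are three possibilities.
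\begin{itemize}
\item If $e=uv$ is inactive, then
$a(e)=\bigl(\frac12-\frac1{d(u)}\bigr)+\bigl(\frac12-\frac1{d(v)}\bigr)\ge\frac16 j(e)\ge\frac29c(e)$.
\item If $e$ is active and $j(e)=2$, then $a(e)\ge\frac12>\frac49=\frac29c(e)$ by (A).
\item If $e$ is active and $j(e)\le1$, then $a(e)\ge\frac5{14}>\frac13\ge\frac29c(e)$ by (B).
\end{itemize}
So $f$ receives at least $|N(f)|/9$, which is at least $1$ by \eqref{crit}.

\subsection*{Inactive faces}

Let $f$ be an inactive face. Every edge $e$ of $f$ has $s(e)\le1$ and is active by Lemma~\ref{edge}. By (A) and (B), it sends $f$ at least $\frac14$ if $s(e)=0$, and at least $\frac38-\frac19>\frac14$ if $s(e)=1$. So $f$ receives at least $1$ if its length is at least $4$.

It remains to consider a triangle $f=uvw$. By \eqref{sum}, any two of its vertices have degree sum at least $10$.

Suppose first that $f$ has a vertex of degree $2$, say $v$. Then $d(u),d(w)\ge8$. Also $|N(uv)|\le d(u)+s(uv)\le\Delta+1$, so Lemma~\ref{triangle} forces $s(uw)=1$. Hence $uw$ sends $f$ at least $\frac34-\frac19>\frac12$. The other two edges send at least $\frac14$ each, so $f$ receives at least $1$.

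Suppose now that all three degrees are at least $3$, and put
\[
\sigma=\frac1{d(u)}+\frac1{d(v)}+\frac1{d(w)},
\qquad\text{so that}\qquad
\frac{a(uv)+a(vw)+a(uw)}2=\frac32-\sigma .
\]
\begin{itemize}
\item \emph{All three edges have $s(e)=0$.} Apply Lemma~\ref{triangle} and \eqref{sum} to each edge. Any two of the degrees sum to at least $\Delta+4\ge12$, and in particular each degree is at least $4$. In increasing order, the degrees are therefore termwise at least $(4,8,8)$, $(5,7,7)$ or $(6,6,6)$. So $\sigma\le\frac12$, and $f$ receives $\frac32-\sigma\ge1$.

\item \emph{Some edge has $s(e)=1$.} In increasing order, the degrees are termwise at least $(3,7,7)$, $(4,6,6)$ or $(5,5,5)$, so $\sigma\le\frac{13}{21}<\frac58$. By (A), each edge with $s(e)=1$ sends $f$
\[
a(e)-\tfrac19\ \ge\ \tfrac12a(e)+\tfrac14-\tfrac19\ >\ \tfrac12a(e)+\tfrac18 ,
\]
and each other edge sends $\frac12a(e)$. So $f$ receives more than $\frac32-\frac58+\frac18=1$.
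\end{itemize}

Every face thus receives at least $1$, and the theorem is proved. \qed

\end{document}
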